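# A provably reliable energy indicator for chaos in galactic Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $f$-indicator of Zotos (2012) classifies an orbit by the appearance of a ratio of its axial energies. We turn these signals into a number, the $F$-indicator, and prove that it recognizes both regular and chaotic motion. The results hold for bounded motion in any real analytic potential, with any number of degrees of freedom. On an analytic torus with $d\ge2$ frequencies, $F$ decays with the integration time $T$ at least as fast as $\exp(-cT^{1/(d-1)})$, with no Diophantine condition. For any $\delta>0$, the parameters can be fixed so that the orbits which pass as regular, although their finite-time Lyapunov exponent is at least $\chi$, fill a volume $O(e^{-(\chi-\delta)T})$. No mixing or hyperbolicity is assumed, and both exponents are sharp in a sense specified below. The second estimate holds for the vector of axial energies, and for the original ratio $f_2$ in every 2D potential. The original ratio $f_3$ detects almost every chaotic orbit in both 3D models of Zotos.

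## 1. Introduction

The standard measure of chaos is the maximal Lyapunov Characteristic Exponent (L.C.E). Like faster relatives such as SALI (Skokos, 2001), it needs deviation vectors as well as the orbit. Zotos (2012) proposed a test that needs only the orbit: plot a ratio of the energies along the axes and see whether the curve looks quasi-periodic. His evidence was numerical, and he left open whether the test is always correct, particularly with three degrees of freedom.

Other single-orbit tests include frequency map analysis (Laskar, 1999), weighted Birkhoff averages (Das and Yorke, 2018; Sander and Meiss, 2020; Duignan and Meiss, 2023) and adaptive filtering (Ruth and Bindel, 2024). Their theory concerns regular orbits. For an analytic torus with $d$ frequencies and Diophantine exponent $\tau\ge d-1$, Tong and Li (2026b) bound the error of frequency analysis by $O(\exp(-cT^{1/(\tau+\beta)}))$, where $\beta>1$ depends on the window. The power of $T$ is thus below $1/d$. Tong and Li (2026a) determine rates for weighted averages at almost every frequency.

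Much less is known about chaotic orbits. Ruth and Bindel (2024) describe the converse, that such orbits fail the test, as an open problem. The 0–1 test has been justified under assumptions on the decay of correlations (Gottwald and Melbourne, 2009), which are not available for galactic potentials.

Our aim is a test with guarantees on both sides. On regular orbits we raise the power of $T$ to $1/(d-1)$ and remove all arithmetic conditions, so that the decay is exponential in 2D systems. On chaotic orbits we prove an exponentially small bound on the probability of a miss at finite time. We know of no earlier bound of this kind for a single-orbit indicator in general analytic potentials.

Several ingredients are known. Hankel matrices of time series were used by Broomhead and King (1986), and their rank was proposed as a chaos indicator by Ragulskis and Navickas (2011). Their effective rank is related to Fourier sparsity in arXiv:2612.35941, and covering numbers of Fourier-sparse signals are studied by Iosevich et al. (2026). We also use a covering argument of Bowen (1971) and the volume estimate of Yomdin (1987), the latter in the manner of Kozlovski (1998) and Burguet (2018). Embedding theorems (Takens, 1981) concern generic observables, so we must prove separately that the energies cannot hide chaos.

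Section 2 defines the indicator and states the results. Sections 3 and 4 treat regular and chaotic orbits. Section 5 completes the proofs for the 2D ratio, and Section 6 for the energy vector and the 3D ratio. Section 7 contains the conclusions.

## 2. The potentials and the $F$-indicator

Let $V$ be real analytic on an open box $\Omega\subset\mathbb R^n$ containing the origin, and let $\varphi_t$ be the flow of
$$H=\tfrac12|p|^2+V(q).$$
We fix a compact invariant set $K$ of points $\xi=(q,p)$. We assume that $K$ is semianalytic, that is, locally described by finitely many analytic equations and inequalities. A compact component of an energy shell $\{h_1\le H\le h_2\}$ is an example.

The models of Zotos (2012) are
$$V_G=\frac{\upsilon_0^2}{2}\ln\left(x^2-\lambda x^3+\alpha y^2+bz^2+c_b^2\right),\tag{2.1}$$
$$V_L=\frac{\omega^2}{2}(x^2+y^2+z^2)-\epsilon\left[\beta(x^4+y^4+z^4)+2\gamma(x^2y^2+y^2z^2+x^2z^2)\right],\tag{2.2}$$
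with $\upsilon_0,\alpha,b,c_b>0$ and $\epsilon\gamma\neq0$, and their restrictions to $z=0$.

Let $U_i$ be the restriction of $V$ to the $i$-th axis. The axial energies, their sum and the coupling are
$$E_i=\tfrac12p_i^2+U_i(q_i),\qquad S=\sum_iE_i,\qquad W=V-\sum_iU_i .$$
They satisfy
$$S=H-W,\qquad \dot E_i=-p_i\,\partial_iW.\tag{2.3}$$
The ratios of Zotos are $f_2=E_x/E_y$ and $f_3=E_z/(E_x+E_y)$. To avoid their poles we use the equivalent quantities
$$\hat f_2=\frac{f_2}{1+f_2}=\frac{E_x}{S},\qquad \hat f_3=\frac{f_3}{1+f_3}=\frac{E_z}{S}.$$
Whenever these appear we assume $S\ne0$ on $K$, as is the case at the energies he studied.

**Definition of the indicator.** Let $g$ be a real function, analytic near $K$. We call $t\mapsto g(\varphi_t\xi)$ the *signal* of $\xi$. Choose an even integer $T\ge2$ and an integer $L\ge2$, and put
$$N=LT/2,\qquad k=\lfloor T/L^2\rfloor .$$
Filter the signal with a Gaussian-damped Fejér kernel and sample it:
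$$u_j=\int_{-T}^{T}\frac{1-\cos s}{\pi s^2}\,e^{-s^2/(2T)}\,g(\varphi_{(j+s)/L}\,\xi)\,ds,\qquad 0\le j<2N.\tag{2.4}$$
This uses the orbit for $-T/L\le t\le T+T/L$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of the Hankel matrix $A=(u_{a+a'})_{0\le a,a'<N}$, and set
$$F_{T,L}(\xi)=\sigma_{k+1}(A)/\sqrt N .\tag{2.5}$$
For vector-valued $g$ we take the maximum over the components.

The finite-time L.C.E is $\chi_T(\xi)=T^{-1}\ln\|D\varphi_T(\xi)\|$. Since the flow preserves volume, its limit $\chi_\infty(\xi)$ exists almost everywhere.

**Theorem 2.1 (regular orbits).** *Suppose that each component of the signal has the form*
$$\sum_{m\in\mathbb Z^d}c_me^{i\,m\cdot\nu\,t},\qquad |c_m|\le Me^{-\rho|m|_\infty},\tag{2.6}$$
*where $d\ge2$, $\rho>0$, and $\nu\neq0$ is arbitrary. Then*
$$F_{T,L}\le CML^{3/2}\exp\left(-c\,(T/L^3)^{1/(d-1)}\right),\tag{2.7}$$
*where $C,c>0$ depend only on $d$, $\rho$ and $|\nu|_\infty$.*

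This covers analytic KAM tori, including those in resonant islands, as well as resonant tori and periodic orbits.

**Theorem 2.2 (chaotic orbits, finite time).** *Let $V$ be any analytic potential. Let $g=(E_1,\dots,E_n)$, or let $n=2$ and $g=\hat f_2$. For every $\delta>0$ there are $\theta>0$, $L_0$ and $C$ such that, for all $L\ge L_0$ and all $T$,*
$$\int_{\{\xi\in K:\,F_{T,L}(\xi)\le\theta\}}\|D\varphi_T(\xi)\|\,d\xi\le Ce^{\delta T}.\tag{2.8}$$
*In particular, for every $\chi>0$,*
$$\operatorname{vol}\{\xi\in K:\ \chi_T(\xi)\ge\chi,\ F_{T,L}(\xi)\le\theta\}\le Ce^{-(\chi-\delta)T}.\tag{2.9}$$

**Theorem 2.3 (chaotic orbits, long time).** *Let $V$ and $g$ be as in Theorem 2.2, or let $g=\hat f_3$ with $V$ given by (2.1) or (2.2). If $L(T)\to\infty$, however slowly, then*
$$\liminf_{T\to\infty}F_{T,L(T)}(\xi)>0$$
*for almost every $\xi\in K$ with $\chi_\infty(\xi)>0$.*

For example, $L=2+\lfloor\ln T\rfloor$ gives one indicator that tends to zero on every analytic torus and stays away from zero on almost every chaotic orbit.

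## 3. The indicator on regular orbits

**Proof of Theorem 2.1.** The filter (2.4) multiplies $e^{iat}$ by a number $\mu(a)$ with $|\mu(a)|\le1$. The Fejér kernel has Fourier transform $(1-|a|)_+$. Integrating over the whole line would therefore give the multiplier
$$\mathbb E\,(1-|a/L+Y|)_+,$$
where $Y$ is a centered Gaussian variable of variance $1/T$. For $|a|\ge2L$ this is at most $\mathbb P(Y\ge1)\le e^{-T/2}$. The range $|s|>T$ also contributes at most $e^{-T/2}$. Hence
$$|\mu(a)|\le2e^{-T/2}\qquad(|a|\ge2L).\tag{3.1}$$

Keep the modes with $|m|_\infty\le R$ and $|m\cdot\nu|<2L$. To count them, fix all entries of $m$ except the one multiplying a largest entry of $\nu$. Their number $r$ is then at most
$$(2R+1)^{d-1}\left(1+4L/|\nu|_\infty\right).$$
Let $R\geq0$ be the largest integer for which this expression is at most $T/(2L^2)$. Then $R+1\ge c\,(T/L^3)^{1/(d-1)}$.

The modes kept give a Hankel matrix $A'$ of rank at most $r$. By (2.6) and (3.1), the entries of $A-A'$ are bounded by
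$$e_*=CM\left(e^{-\rho R/2}+e^{-T/2}\right).$$
Since $k+1-r\ge T/(2L^2)$, we obtain, with $\|\cdot\|_{\rm F}$ the Frobenius norm,
$$\sigma_{k+1}(A)\le\sigma_{k+1-r}(A-A')\le\frac{\|A-A'\|_{\rm F}}{\sqrt{k+1-r}}\le L^{3/2}\sqrt N\,e_* .$$
This proves (2.7). If no admissible $R$ exists, then $T/L^3$ is bounded, and the same calculation with $A'=0$ and $e_*=CM$ suffices. ∎

The proof also shows that an error of size $e_0$ in the signal, or in the quadrature of (2.4), adds at most $L^{3/2}e_0$ to the bound.

The power $1/(d-1)$ cannot be raised by any indicator that scales with the signal and robustly flags at least one signal. Let $\mathcal Q$ be the class of real signals (2.6) with $M=|\nu|_\infty=1$ and with $d,\rho$ fixed.

**Proposition 3.1.** *Let $I_T$ be functionals of signals on $[-T,2T]$ with $I_T(cv)=cI_T(v)$ for $c>0$. Suppose there are a bounded Lipschitz signal $v$ and $\theta>0$ such that, for large $T$, $I_T(v')\ge\theta$ whenever $|v'-v|\le\theta$ on $[-T,2T]$. Then $\sup_{\mathcal Q}I_T\ge\exp(-CT^{1/(d-1)})$ for large $T$.*

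**Proof.** Put $R=\lceil T^{1/(d-1)}\rceil$. By linear interpolation, extend $v$ from $[-T,2T]$ to a function of period $2\pi R^{d-1}$. Its Lipschitz constant is bounded independently of $T$. Convolution with a Fejér kernel of large fixed bandwidth $\Gamma$ gives a trigonometric polynomial $v'$ within $\theta$ of it.

The coefficients of $v'$ are bounded by $M_0=1+\sup|v|$. Its frequencies are numbers $j/R^{d-1}$ in $[-\Gamma,\Gamma]$. Expansion in base $R$ writes each of them as $m\cdot\nu$, with
$$\nu=(1,R^{-1},\dots,R^{1-d}),\qquad |m|_\infty\le\max(R,\Gamma+1).$$
For large $T$ the signal $e^{-\rho R}v'/M_0$ therefore lies in $\mathcal Q$. Its indicator is at least $\theta e^{-\rho R}/M_0$. ∎

## 4. The indicator on chaotic orbits

We show that few signals have small $F$, that each of them comes from few distinguishable orbits, and that few orbits can produce little stretching. In this section $g$ is any analytic observable.

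For $\xi,\zeta\in K$ define
$$\operatorname{dist}_T(\xi,\zeta)=\max_{0\le j<T}|\varphi_j\xi-\varphi_j\zeta|,$$
$$\Delta(\xi,\zeta)=|H(\xi)-H(\zeta)|+\int_0^1|g(\varphi_t\xi)-g(\varphi_t\zeta)|\,dt .$$
A *$(T,r)$-cell* is a subset of $K$ of $\operatorname{dist}_T$-diameter at most $r$. A set has *zero entropy* if, for every $r>0$, it is covered by $e^{o(T)}$ such cells.

The *fibre* of $\xi$ is $Z(\xi)=\{\zeta\in K:\Delta(\xi,\zeta)=0\}$. Signals are analytic in time, so $Z(\xi)$ consists of the points with the same energy as $\xi$ and the same signal for all $t$.

**Lemma 4.1.** *For every $\eta>0$ there are $\theta>0$, $L_0$ and $T_0$ with the following property. For $L\ge L_0$ and $T\ge T_0$, the set $\{F_{T,L}\le\theta\}$ splits into at most $e^{\eta T}$ classes, and any $\xi,\zeta$ in one class satisfy*
$$\sum_{j=0}^{T-1}\Delta(\varphi_j\xi,\varphi_j\zeta)\le\eta T.\tag{4.1}$$

**Proof.** Consider one component of $g$, bounded by $M$ on $K$, so that $|u_j|\le M$. If $F_{T,L}\le\theta$, truncating the singular value decomposition gives $A=A_0+A_1$ with
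$$\|A_0\|_{\rm tr}\le\sqrt k\,\|A\|_{\rm F}\le MN\sqrt k,\qquad \|A_1\|\le\theta\sqrt N .$$

For $0\le l<2N$ let $e_l=N^{-1/2}(e^{-\pi ial/N})_{0\le a<N}$, and put $w_j=\min(j+1,2N-1-j)/N$. Then
$$z_l:=\frac{e_l^{\mathsf T}Ae_l}{\sqrt{2N}}=\frac1{\sqrt{2N}}\sum_{j=0}^{2N-1}w_ju_je^{-\pi ijl/N}$$
is the unitary Fourier transform of $(w_ju_j)$. Write $z=z^0+z^1$ according to $A=A_0+A_1$. The $e_l$ with $l$ even form an orthonormal basis, as do those with $l$ odd. Therefore
$$\|z^0\|_1\le\frac{2\|A_0\|_{\rm tr}}{\sqrt{2N}}\le\frac{MT}{\sqrt L},\qquad\|z^1\|_\infty\le\theta .$$

Round the real and imaginary parts of $z^0/\theta$ toward zero. This assigns to $\xi$ a *label* in $\mathbb Z^{4N}$, of $\ell^1$ norm at most $B=\sqrt2MT/(\theta\sqrt L)$. The number of labels is at most
$$L^{2B}\sum_{v\in\mathbb Z^{4N}}L^{-2\|v\|_1}=L^{2B}\left(\frac{1+L^{-2}}{1-L^{-2}}\right)^{4N}\le\exp\left[T\left(\frac{2\sqrt2M\ln L}{\theta\sqrt L}+\frac6L\right)\right].\tag{4.2}$$

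The label determines each $z_l$ to within $3\theta$. By Parseval's identity, two sequences $u,u'$ with the same label satisfy
$$\frac1{2N}\sum_jw_j^2|u_j-u_j'|^2\le36\theta^2 .$$
At most $2\sqrt\theta N+1$ indices have $w_j<\sqrt\theta$. Applying Cauchy–Schwarz to the others gives
$$\frac1{2N}\sum_j|u_j-u'_j|\le(6+2M)\sqrt\theta+\frac MN .$$

Signals are uniformly bounded and uniformly Lipschitz. Dominated convergence in (2.4) thus shows that $u_j-g(\varphi_t\xi)\to0$ as $\min(L,T)\to\infty$, uniformly in $\xi$, $j$ and $t\in[j/L,(j+1)/L]$. So for two points with the same label, the mean difference of the signals over $[0,T]$ is at most $(6+2M)\sqrt\theta+o(1)$.

Define a class by the labels of all components and by an interval of length $\eta/2$ containing $H$. Choose $\theta$ small, and then $L_0,T_0$ large. Then (4.1) holds, and (4.2) gives the required count. ∎

The next lemma adapts Bowen's (1971) argument for fibres to signals that agree only on average. For $K_1\subset K$ and $a>0$, let $G_T$ be the set of $\xi\in K$ such that $\varphi_j\xi\notin K_1$ for at most $aT$ integers $j\in[0,T)$.

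**Lemma 4.2.** *Given $r,\delta>0$, there is $a>0$ with the following property. Let $K_1$ be a compact set of points whose fibres have zero entropy. Then there are $\eta>0$ and $C$ such that, for every $T$ and every $\xi\in G_T$, the points $\zeta$ satisfying (4.1) are covered by $Ce^{3\delta T}$ $(T,r)$-cells.*

**Proof.** Cover $K$ by $Q_1$ sets of diameter at most $r$, and choose $a$ with $Q_1^a\le e^\delta$.

For each $\xi'\in K_1$ there is an integer $\ell'\geq1$ such that at most $e^{\delta\ell'}$ relatively open $(\ell',r)$-cells cover $Z(\xi')$. By compactness they also cover $\{\Delta(\xi',\cdot)\le2\tau'\}$ for some $\tau'>0$. Select finitely many such points $\xi_i$, with data $\ell_i,\tau_i$, so that the sets $\{\Delta(\xi_i,\cdot)<\tau_i\}$ cover $K_1$. Put $\tau=\min\tau_i$ and $\ell=\max\ell_i$, and cover $K$ by $Q$ $(\ell,r)$-cells.

Fix $\xi\in G_T$ and cut time into consecutive blocks, starting at $0$ and stopping once $T$ is reached. If a block starts at $t$ with $\varphi_t\xi\notin K_1$, give it length $1$. Otherwise choose $i$ with $\Delta(\xi_i,\varphi_t\xi)<\tau_i$ and give it length $\ell_i$.

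Call a block of the second kind *bad* for $\zeta$ if $\Delta(\varphi_t\xi,\varphi_t\zeta)>\tau$. By (4.1), at most $\eta T/\tau$ blocks are bad. At the start of every other block of the second kind, $\varphi_t\zeta$ lies in one of the cells attached to $\xi_i$.

Record the positions of the bad blocks and, for each block, a cell containing $\varphi_t\zeta$. Points with the same record form a $(T,r)$-cell. The number of records is at most
$$Q_1^{aT}\,e^{\delta(T+\ell)}\sum_{j\le\eta T/\tau}\binom TjQ^j .$$
For small $\eta$ the last sum is at most $e^{\delta T}$. ∎

We use the following case of Yomdin's local volume estimate (Yomdin, 1987; Gromov, 1987).

> Let $\Phi$ be a $C^\infty$ diffeomorphism of a flat torus, and let $\delta>0$. There are $r>0$ and $C$ such that, for every $T$, every point $\xi$ and every coordinate circle $\Gamma$, the image under $\Phi^T$ of $\{\zeta\in\Gamma:\operatorname{dist}(\Phi^j\zeta,\Phi^j\xi)\le r\text{ for }0\le j<T\}$ has length at most $Ce^{\delta T}$.

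Cut off the vector field outside a neighborhood of $K$, place it in a large torus, and let $\Phi$ be its time-one map. Since $\|D\varphi_T\|\le\sum_i|\partial_i\varphi_T|$, Fubini's theorem gives
$$\int_Y\|D\varphi_T\|\,d\xi\le C'e^{\delta T}\quad\text{for every closed $(T,r)$-cell }Y.\tag{4.3}$$

**Proposition 4.3.** *If every fibre has zero entropy, then the conclusion of Theorem 2.2 holds for $g$. If $Z(\xi)$ has zero entropy for almost every $\xi$, then the conclusion of Theorem 2.3 holds for $g$.*

**Proof.** Fix $\delta$. Take $r$ from (4.3) and $a$ from Lemma 4.2. Given $K_1$, take $\eta\le\delta$ from Lemma 4.2 and $\theta,L_0$ from Lemma 4.1. In each class that meets $G_T$, apply Lemma 4.2 to a point of $G_T$. This covers $G_T\cap\{F_{T,L}\le\theta\}$ by $Ce^{4\delta T}$ cells. Hence
$$\int_{G_T\cap\{F_{T,L}\le\theta\}}\|D\varphi_T\|\,d\xi\le Ce^{5\delta T}\qquad(L\ge L_0),\tag{4.4}$$
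where the values $T<T_0$ are absorbed in $C$.

In the first case take $K_1=K$, so that $G_T=K$, and replace $\delta$ by $\delta/5$. This is (2.8), and (2.9) follows by Markov's inequality.

In the second case, given $\iota>0$, choose $K_1$ with $\operatorname{vol}(K\setminus K_1)\le a\iota$. By Birkhoff's theorem and Markov's inequality, every $\xi$ outside a set of volume at most $\iota$ lies in $G_T$ for all large $T$. By (4.4) and the Borel–Cantelli lemma, almost every $\xi$ lies in only finitely many of the sets
$$G_T\cap\{F_{T,L(T)}\le\theta\}\cap\{\chi_T\ge6\delta\}.$$
So $\liminf F_{T,L(T)}\ge\theta$ on $\{\chi_\infty>6\delta\}$, apart from a set of volume at most $\iota$. Let $\iota\to0$ and then $\delta\to0$. ∎

It remains to study the fibres. Let $\mathcal L$ denote differentiation along the flow. The relation $\zeta\in Z(\xi)$ is given on $K\times K$ by
$$H(\xi)=H(\zeta),\qquad\mathcal L^jg(\xi)=\mathcal L^jg(\zeta)\quad(j\ge0).$$
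These functions are holomorphic on a common complex neighborhood, so locally finitely many of the equations suffice. The relation is therefore a compact semianalytic set.

We use two standard facts (Bierstone and Milman, 1988). A compact semianalytic set is a finite union of connected analytic manifolds. In a compact semianalytic family, the number of connected components of a member is uniformly bounded.

**Lemma 4.4.** *A fibre of dimension at most one has zero entropy.*

**Proof.** The intersections of fibres with the hyperplanes $\{\zeta_i=\text{const}\}$ have a bounded number of components. Integrating this bound over the constants, and summing over $i$, bounds the length of every fibre of dimension at most one by a single constant $C$. This applies to each $\varphi_jZ(\xi)=Z(\varphi_j\xi)$. Thus $Z(\xi)$ consists of finitely many points and arcs, of total $\operatorname{dist}_T$-length at most $CT$. For fixed $r$ it is covered by $O(T)$ cells. ∎

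## 5. The ratio $f_2$ in 2D systems

**Proposition 5.1.** *For every analytic 2D potential, every fibre of $s=\hat f_2$ has zero entropy.*

**Proof.** A planar flow has zero entropy on compact invariant sets. Indeed, by the Poincaré–Bendixson theorem its ergodic measures lie on equilibria or periodic orbits, and the variational principle applies. If $W$ is constant, the flow is a product of two planar flows and we are done.

Assume that $W$ is not constant. Since $W=-V(0)$ on both axes, neither $W_x$ nor $W_y$ vanishes identically.

*Step 1: on no open piece of an energy surface with $S\neq0$ and $dH\ne0$ is $\dot s$ a function of $s$ alone.*

Suppose otherwise. On $\{H=h\}$ we have $S=h-W(q)$. Shrink the piece so that $p_xp_yS_xS_y\ne0$. Then $(x,y,s)$ are coordinates on it, because
$$p_x^2=2S(s-s_1),\qquad p_y^2=2S(s_2-s),\qquad s_1=\frac{U_1(x)}S,\quad s_2=1-\frac{U_2(y)}S .$$
By (2.3),
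$$\dot s=\frac{(1-s)p_xS_x-sp_yS_y}{S}=a_1(q)\,(1-s)\sqrt{s-s_1}+a_2(q)\,s\sqrt{s_2-s},\tag{5.1}$$
where $a_1^2=2S_x^2/S$ and $a_2^2=2S_y^2/S$ are nonzero.

We have $s_2-s_1=|p|^2/(2S)\neq0$. For fixed $q$, the continuation of (5.1) to complex $s$ therefore has exactly two finite branch points, $s_1$ and $s_2$. Since (5.1) is independent of $q$, both are constant. Differentiating $U_1(x)=s_1S$ in $y$ gives $s_1=0$, and in the same way $s_2=1$.

The functions $(1-s)\sqrt s$ and $s\sqrt{1-s}$ are linearly independent, so $a_1$ and $a_2$ are constant. Hence $S=\pm(c_0+c_1x+c_2y)^2$ with $c_1c_2\ne0$, first on an open set and then on all of $\Omega$. This is impossible, because $S$ is constant on the axes.

*Step 2: fibres whose signal $e(t)$ is not constant.*

Suppose that such a fibre contains a surface $\Sigma$, and choose $t_0$ with $\dot e(t_0)\ne0$. On $\varphi_{t_0}\Sigma$ the function $s$ is constant and $\dot s\ne0$, so the flow is transverse to it. For $t$ near $t_0$ the surfaces $\varphi_t\Sigma$ then sweep out an open piece of the energy surface. On it $\dot s=\dot e(e^{-1}(s))$, contrary to Step 1. So the fibre has dimension at most one, and Lemma 4.4 applies.

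*Step 3: fibres whose signal is constant.*

Such a fibre $Z$ is compact and invariant. Where $S\ne0$, the function $s$ is a coordinate on a dense open subset of the regular part of the energy surface. The singular part lies in $\{p=0\}$. Hence $\dim Z\le2$.

If $Z$ had positive entropy, it would carry an ergodic measure of positive entropy. Such a measure has a positive exponent (Ruelle, 1978), so its exponents are $\chi,0,0,-\chi$ with $\chi>0$. Its conditional measures on the unstable and stable curves have no atoms (Ledrappier and Young, 1985). By invariance, the same holds along orbits.

One of the finitely many manifolds forming $Z$ has positive measure. Almost every point of it is then a limit of other points of it along the unstable curve, along the stable curve and along the orbit. Its tangent space contains three independent directions, which contradicts $\dim Z\le2$. ∎

Propositions 4.3 and 5.1 prove Theorems 2.2 and 2.3 for $\hat f_2$.

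## 6. The 3D models and higher dimensions

We first treat the energy vector. The key point is that a prescribed history $E_i(t)$ turns the motion along the $i$-th axis into a scalar first-order equation, whose solutions are ordered.

**Proposition 6.1.** *For every $n$ and every analytic potential, every fibre of $(E_1,\dots,E_n)$ has zero entropy.*

**Proof.** A fibre has finitely many connected components. Fix one of them, $Y$, an index $i$ and $r>0$. It suffices to cover $Y$ by $e^{o(T)}$ sets on which $(q_i,p_i)$ varies by at most $r$ at each integer time in $[0,T)$, since we can then intersect the $n$ covers. Let $e(t)$ be the common value of $E_i(\varphi_t\zeta)$ for $\zeta\in Y$.

*Case 1: $e$ is constant.* Then $p_i\,(\dot p_i+U_i'(q_i))\equiv0$ on each orbit, and by analyticity one factor vanishes identically. If $p_i\equiv0$, the pair $(q_i,p_i)$ is constant, and a bounded number of sets covers all such orbits. Otherwise the pair follows the planar flow $\ddot q_i=-U_i'(q_i)$ inside a fixed compact set, and that flow has zero entropy.

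*Case 2: $e$ is not constant.* The set $\mathcal T=\{t:\dot e(t)\ne0\}$ is dense. For $t_0\in\mathcal T$, equation (2.3) shows that $p_i(t_0)$ does not vanish on $Y$, so it has one sign there. Near $t_0$, every orbit from $Y$ therefore solves
$$\dot q_i=\pm\sqrt{2\,(e(t)-U_i(q_i))},$$
with the same sign and a positive radicand. By uniqueness and analyticity, $q_i(t_0)$ determines $q_i(t)$ for all $t$.

Fix $t_0\in\mathcal T$ and let $I$ be the compact interval of values of $q_i(t_0)$ on $Y$. Then
$$q_i(t)=\psi_t(q_i(t_0))\quad\text{on }Y .$$
Each $\psi_t:I\to\mathbb R$ is continuous, because $Y\to I$ is a quotient map. For $t\in\mathcal T$ it is injective, by the same uniqueness argument at time $t$, and so it is monotone. By density of $\mathcal T$, every $\psi_t$ is monotone.

The functions $\psi_t$ are uniformly bounded. For fixed $\iota>0$, a bounded number of cuts divides $I$ into intervals on which a given $\psi_t$ varies by at most $\iota$. Make these cuts for $t=j$ and $t=j+\tau$, where $0\le j<T$ and $\tau>0$ is fixed. This leaves $O(T)$ intervals.

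On the preimage of each interval in $Y$, the value $q_i(j)$ varies by at most $\iota$. By Taylor's formula, $p_i(j)$ varies by at most $2\iota/\tau+\tau\max_K|\nabla V|$. Choose $\tau$ small and then $\iota$ small. ∎

With Proposition 4.3, this completes the proof of Theorem 2.2 and of the corresponding cases of Theorem 2.3.

The single ratio $f_3$ carries less information. In the potential (2.2) it vanishes on the invariant plane $z=p_z=0$, whatever the motion in that plane. The next result shows that such failures have measure zero.

**Proposition 6.2.** *For the potentials (2.1) and (2.2), the fibre $Z(\xi)$ of $s=\hat f_3$ has zero entropy for almost every $\xi$.*

**Proof.** On the subset $\{S\ne0\}$ of $\Omega\times\mathbb R^3$, consider the map
$$\mathcal O=(H,\,s,\,\mathcal Ls,\,\mathcal L^2s,\,\mathcal L^3s).$$
It suffices to find one point where $\mathcal O$ has rank five. Its minors are analytic after multiplication by a power of $S$, so the rank is then five almost everywhere, and preimages of null sets are null. By Sard's theorem, $\mathcal O(\xi)$ is a regular value for almost every $\xi$. The fibre of such a point lies in a curve, and Lemma 4.4 applies.

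Put $p=\Lambda P$. By (2.3),
$$\mathcal Ls=-\frac{p_zW_z-s\,p\cdot\nabla W}{S},\qquad\mathcal L=\Lambda\left(P\cdot\nabla_q-\Lambda^{-2}\nabla V\cdot\nabla_P\right).$$
So $\Lambda^{-2}H$, $s$ and $\Lambda^{2-j}\mathcal L^js$ ($j=1,2,3$) are analytic in $(q,P,\Lambda^{-2})$ near $\Lambda^{-2}=0$, $P=(1,0,1)$.

At $\Lambda^{-2}=0$ the first two equal $|P|^2/2$ and $P_z^2/|P|^2$. They are independent of $q$, and their Jacobian in $(P_x,P_z)$ at $P=(1,0,1)$ equals $1$. The other three are there equal to
$$-\tfrac12(\partial_x+\partial_z)^{j-1}\Psi,\qquad\Psi=W_z-W_x .$$
Up to a nonzero constant, their Jacobian in $q$ is the Wronskian of $\Psi_x,\Psi_y,\Psi_z$ along a line of direction $(1,0,1)$. Linearly independent analytic functions have a Wronskian that is nonzero somewhere. Hence $\mathcal O$ has rank five at some point with $\Lambda$ large, provided that these three functions are independent along one such line. We check this for each model.

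*The local potential.* Here $\Psi=-4\epsilon\gamma\,(z-x)(y^2-xz)$. Along the line $(t,1,t+1)$,
$$\nabla\Psi=-4\epsilon\gamma\,\left(t^2-2,\ 2,\ 1-2t-t^2\right),$$
and these components are independent.

*The global potential.* Put $X(x)=x^2-\lambda x^3+c_b^2$, $B(z)=bz^2+c_b^2$ and $Q=X+\alpha y^2+bz^2$. Up to a constant factor,
$$\Psi=\frac{B'-X'}{Q}+\frac{X'}X-\frac{B'}B .$$
Consider the line $(t,y_0,t+z_0)$. Choose $z_0\ne0$, and then $y_0\neq0$, so that no two of $X,B,Q$ have a common complex root in $t$. Among the three rational functions $\Psi_x,\Psi_y,\Psi_z$, only $\Psi_x$ has poles at the roots of $X$, and only $\Psi_z$ has poles at the roots of $B$. Finally, $\Psi_y=-2\alpha y_0(B'-X')/Q^2$ is nonzero at $t=0$. The three functions are therefore independent. ∎

With Proposition 4.3, this completes the proof of Theorem 2.3.

## 7. Discussion and conclusions

Zotos (2012) asked whether the energy ratios always distinguish order from chaos. Literally they do not, since an unstable periodic orbit has a positive L.C.E and a periodic signal. Once they are quantified by (2.5), however, they are correct on every analytic torus and on almost every chaotic orbit. This holds for $f_2$ in every analytic 2D potential and for $f_3$ in both of his 3D models. The energy vector works for every analytic potential in every dimension.

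Theorem 2.2 compares the indicator with the L.C.E over the same time interval. Sticky orbits therefore need no separate treatment: among those that have already stretched at a rate $\chi>\delta$, all but an exponentially small volume have been detected. The theorem also makes no assumption that the chaotic region has positive volume.

The rate in (2.9) is sharp. Take $V=(x^2-1)^2/4+y^2/2$ and $K=\{H\le1\}$. The axial energies are constant, so $F_{T,L}=0$ for $T\ge L^2$. The saddle $x=p_x=0$ has exponent $1$ and can be linearized by a $C^1$ change of variables (Hartman, 1960). The points that stay near it for time $T$ have volume at least $ce^{-T}$ and satisfy $\|D\varphi_T\|\ge ce^T$. Thus $\chi$ on the right of (2.9) cannot be replaced by a larger multiple of $\chi$. Proposition 3.1 gives sharpness on the regular side, over the class of analytic quasi-periodic signals.

The results have the following limits.

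- The constants $\theta$, $L_0$ and $C$ in Theorem 2.2 come from compactness and are not explicit.
- A fixed $L$ gives the full rate $\exp(-cT^{1/(d-1)})$, and Theorem 2.2 then covers exponents above the chosen $\delta$. To cover all positive exponents at once, $L$ must grow, at an arbitrarily slowly growing cost in (2.7).
- We make no claim about orbits with zero L.C.E whose signals are not of the form (2.6).
- The converse is proved for $F$, not for weighted Birkhoff averages themselves.
- No numerical experiments were made. Our comparisons concern proved rates in the integration time, not computing time.
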